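\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\bA{\mathbb{A}}
\def\Zh{\widehat{\mathbb{Z}}^{(p)}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\tM{\widetilde{\mathcal{M}}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Degenerate cones and the poles of the\\ $p$-adic Shintani cocycle}
\author{Claude}
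\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairing Hill's Shintani cocycle on $\GL_n(\Q)$ with a test function away from $p$ gives a cocycle of $p$-adic pseudo-measures. Steele showed that, under a vanishing hypothesis, its values on non-degenerate tuples are measures, and he conjectured the same for all tuples. We prove this conjecture and its converse for every $n\geq2$. We then remove the hypothesis: the class of the cocycle comes from a measure-valued class if and only if the test function has total Haar measure zero, and the measure-valued class is unique.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper determines when the $p$-adic Shintani cocycle takes values in measures, both as a cocycle and as a cohomology class. Let $V$ be a $\Q$-vector space with a basis $w_1,\ldots,w_n$ and a lattice $L$. To a rational cone $C$ and a test function $f'$ away from $p$ one attaches the series
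\[
	\sum_{v\in C\cap L_p} f'(v)\,\delta_v ,
\]
which represents a \emph{pseudo-measure} on $L_p=L\otimes\Z_p$. When it is a measure and $C$ is positive, its moments are special values of Shintani zeta functions. Hill \cite{Hi} constructed a cone-valued $(n-1)$-cocycle on $\GL(V)$, and Steele \cite{St1} combined the two constructions into a cocycle $\Phi_{f'}$ of pseudo-measures on the stabilizer $\Gamma$ of $f'\otimes[L_p]$.

Steele's main theorem assumes the \emph{vanishing hypothesis}, that $f'$ has integral zero along every line parallel to $w_1$. It asserts that $\Phi_{f'}(\alpha_1,\ldots,\alpha_n)$ is a measure if the tuple is \emph{non-degenerate}, meaning that $\alpha_1w_1,\ldots,\alpha_nw_1$ are linearly independent. He handled degenerate tuples for $n=2$, and conjectured that $\Phi_{f'}$ is measure-valued for all $n$ \cite[\S5.2]{St1}. The difficulty is that Hill defines his cones by an infinitesimal deformation, and their edges are not apparent in the degenerate case.

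Our first step is to compute these cones. Apart from a union of parallel lines, which contributes nothing, Hill's cone is an explicit union of faces of one simplicial cone spanned by some of the $\alpha_iw_1$ (Theorem \ref{T:cones}). This gives a necessary and sufficient condition for any single value to be a measure, for any test function (Theorem \ref{T:tuple}). \emph{Steele's conjecture follows, together with its converse} (Theorem \ref{T:main}).

The second step is to drop the vanishing hypothesis. We prove that \emph{$\Phi_{f'}$ is cohomologous to a measure-valued cocycle if and only if the total Haar measure of $f'$ is zero, and that the measure-valued class is then unique} (Theorem \ref{T:class}). Thus a condition on all lines in a given direction is replaced by a single linear equation, which cannot be weakened, even after passing to a subgroup of finite index. The correcting cochain is explicit and is defined on all of $\GL(V)$. The corrected cocycle involves degenerate cones, so this step depends on the first.

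The closest earlier result is in Steele's sequel \cite{St2}. There Hill's cocycle is replaced by that of Charollois, Dasgupta and Greenberg \cite{CDG}, which is zero on degenerate tuples by definition. The vanishing hypothesis is still assumed, and the coefficients are enlarged to functions of an auxiliary irrational vector. Integrality after smoothing at one prime is proved in \cite{CD} and \cite{CDG} for the cocycles studied there, and Spiess \cite{Sp} obtains measures from Hill's cocycle on the multiplicative group of a totally real field. Beilinson, Kings and Levin \cite{BKL} attach measure-valued classes to torsion cycles of degree zero by a topological method; we do not compare their classes with ours. Our correcting cochain develops the idea, due to Cassou-Nogu\`es \cite{CN}, of matching the edges of a cone with an additive character. For unit groups, Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} expressed that idea through \v{C}ech cohomology. The obstruction we find is the rational cocycle of Sczech \cite{Sc}, and we treat it with Brieskorn's theorem, as do Bergeron, Charollois and Garc\'ia \cite{BCG}.

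\section{Notation and Definitions}
Fix a prime $p$, a $\Q$-vector space $V$ of dimension $n\geq2$, a lattice $L\subset V$ and a basis $w_1,\ldots,w_n$ of $V$. Determinants are taken in this basis, and $[U]$ denotes the characteristic function of a set $U$. Put $\Zh=\prod_{\ell\neq p}\Z_\ell$ and $\bA^{(p)}=\Zh\otimes\Q$, and write
\[
	V_p=V\otimes\Q_p,\quad L_p=L\otimes\Z_p,\quad V^{(p)}=V\otimes\bA^{(p)},\quad L^{(p)}=L\otimes\Zh .
\]

Let $\cS(V_p)$ and $\cS(V^{(p)})$ be the modules of locally constant, compactly supported functions with values in $\Z_{(p)}=\Q\cap\Z_p$. Let $\cS(V)$ be their tensor product. An element of $\cS(V)$ restricts to a function on $V$ which is supported on one lattice and periodic under another. The group $\GL(V)$ acts by $(\gamma f)(v)=f(\gamma^{-1}v)$. A \emph{period} of $f'\otimes f_p$ is a vector $u\in V$ such that both factors are invariant under translation by $u$. They are then invariant under $\Zh u$ and $\Z_pu$ respectively.

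Normalize Haar measures so that $L^{(p)}$ and $\Zh$ have volume $1$. For $f'\in\cS(V^{(p)})$ and $v,u\in V$ with $u\neq0$, put
\[
	h(f')=\int_{V^{(p)}}f',\qquad h_{v,u}(f')=\int_{\bA^{(p)}}f'(v+xu)\,dx .
\]
If $f'$ is invariant under translation by $u$, the isomorphism $\Z_{(p)}/\Z\cong\bA^{(p)}/\Zh$ gives
\begin{equation}\label{E:line}
	h_{v,u}(f')=\sum_{a\in\Z_{(p)}/\Z}f'(v+au).
\end{equation}

\begin{defn}
Let $W\subset V$ be a subspace and $0\neq u\in W$. We say that $f'$ satisfies the \emph{vanishing hypothesis for $u$ on $W$} if $h_{v,u}(f')=0$ for all $v\in W$. This depends on $u$ only through the line $\Q u$. If $W$ is not mentioned we mean $W=V$, which is Steele's hypothesis.
\end{defn}

We identify rational cones with their sets of rational points. For linearly independent $v_1,\ldots,v_m\in V$, let $C^o(v_1,\ldots,v_m)=\sum\Q_{>0}v_i$. Its \emph{faces} are the cones $C^o(v_i:i\in I)$ for $I\subset\{1,\ldots,m\}$, where $I=\emptyset$ gives $\{0\}$. The characteristic functions of all these cones generate a group $\cK_V$, on which $\GL(V)$ acts by $(\gamma\kappa)(v)=\sign(\det\gamma)\kappa(\gamma^{-1}v)$.

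Cochains are homogeneous: $C^{k-1}(\Delta,X)$ consists of the equivariant maps $\Delta^k\to X$. The coboundary is denoted by $\partial$.

\section{Pseudo-measures}
\subsection{Pseudo-measures from cones}
Write $\cM(L_p)$ for the convolution algebra of $\Q_p$-valued measures on $L_p$, with unit $1=\delta_0$. Write $\cM^\circ(L_p)$ for the subring of \emph{integral}, that is $\Z_p$-valued, measures. If $u_1,\ldots,u_m\in V_p$ are linearly independent, the Amice transform identifies the integral measures on $\sum\Z_pu_i$ with $\Z_p[[T_1,\ldots,T_m]]$, sending $\delta_{au_i}$ to $(1+T_i)^a$. In particular $\cM(L_p)\cong\Z_p[[T_1,\ldots,T_n]][1/p]$ is a regular Noetherian domain.

As in \cite{St1}, the ring of \emph{pseudo-measures} is $\tM(L_p)=S^{-1}\cM(L_p)$, where $S$ is generated by the elements $1-\delta_v$ with $0\neq v\in L_p$. We also put $\tM_c=\bigcup_k\tM(p^{-k}L_p)$. We make $\tM_c$ a $\GL(V)$-module by $\gamma\mu=\sign(\det\gamma)\gamma_*\mu$.

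We recall the pairing of Hu and Solomon \cite{HS}, \cite[\S3]{Hi}. For $f\in\cS(V)$ and $\kappa\in\cK_V$, form the formal sum $G=\sum_{v\in V}\kappa(v)f(v)\delta_v$. There is a product $Q$ of factors $1-\delta_u$, with $0\neq u\in L$, such that $QG$ is a finite sum. We set
\[
	\mu_{f,\kappa}=(QG)/Q\in\tM_c ,
\]
and abbreviate $\mu_{f,[C]}$ to $\mu_{f,C}$. To see that $Q$ exists it suffices to take $f=f'\otimes f_p$ and $\kappa=[C]$, where $C=C^o(u_1,\ldots,u_m)$ and the $u_i\in L$ are periods of $f$. Then $Q=\prod(1-\delta_{u_i})$ works, and
\begin{equation}\label{E:cone}
	\mu_{f,C}=\frac{\sum_{v\in\cP}f(v)\delta_v}{(1-\delta_{u_1})\cdots(1-\delta_{u_m})},\qquad
	\cP=\Big\{\sum a_iu_i: a_i\in\Q,\ 0<a_i\leq1\Big\}.
\end{equation}
The element $\mu_{f,\kappa}$ does not depend on $Q$. It is bilinear, it satisfies $\mu_{\gamma f,\gamma\kappa}=\gamma\mu_{f,\kappa}$, and it lies in $\tM(L_p)$ when $f=f'\otimes[L_p]$.

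\begin{lem}\label{L:lines}
If $\kappa$ is invariant under translation by a line $\Q u$, then $\mu_{f,\kappa}=0$.
\end{lem}
\begin{proof}
For a sufficiently divisible integer $N>0$ we have $(1-\delta_{Nu})G=0$.
\end{proof}

\subsection{Measure criteria}
Part (i) below is Steele's criterion \cite[\S4.4]{St1}, and we follow his argument, keeping track of integrality and support. For the converse it matters that a cone only detects the values of $f'$ on its own span.

\begin{prop}\label{P:criterion}
Let $v_1,\ldots,v_m\in V$ be linearly independent, with span $W$. Let $C$ be a union of faces of $C^o(v_1,\ldots,v_m)$ which includes $C^o(v_1,\ldots,v_m)$ itself, and let $f'\in\cS(V^{(p)})$.
\begin{enumerate}
\item[(i)] Suppose $f'$ satisfies the vanishing hypothesis for each $v_j$ on $W$. Then for every $f_p\in\cS(V_p)$, the element $\mu_{f'\otimes f_p,C}$ is an integral measure supported in the support of $f_p$.
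\item[(ii)] If $\mu_{f'\otimes[L_p],C}\in\cM(L_p)$, then $f'$ satisfies the vanishing hypothesis for each $v_j$ on $W$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $f=f'\otimes f_p$, with $f_p=[L_p]$ in (ii). Choose periods $u_i\in\Q_{>0}v_i\cap pL$ of $f$.

(i) The hypothesis passes to faces, so we may assume $C=C^o(u_1,\ldots,u_m)$. Sort the nonzero terms in the numerator of \eqref{E:cone} into classes modulo $\sum\Z_{(p)}u_i$. The class of a point $y$ contributes $f_p(y)\delta_yF_y$, where
\[
	F_y=\sum_a f'\Big(y+\sum_i a_iu_i\Big)\prod_i(1+T_i)^{a_i}\in\Z_p[[T_1,\ldots,T_m]],\qquad T_i=\delta_{u_i}-1 .
\]
Here each $a_i$ runs over the elements of $\Z_{(p)}$ in a half-open interval of length one, and only finitely many terms are nonzero. Set $T_j=0$ and sum over $a_j$ first. The result is zero by \eqref{E:line}. Thus every $T_j$ divides $F_y$, and so does $T_1\cdots T_m$. Hence $\delta_yF_y/(T_1\cdots T_m)$ is an integral measure on $y+\sum\Z_pu_i$, a set contained in the support of $f_p$.

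(ii) Let $F_I$ be the numerator in \eqref{E:cone} for the face indexed by $I$. Then
\[
	B:=\mu_{f,C}\prod_{i=1}^m(1-\delta_{u_i})=\sum_IF_I\prod_{i\notin I}(1-\delta_{u_i}),
\]
where $I$ runs over the faces in $C$. This is a finite combination of Dirac measures at points of $W$. Fix $j$. Since $\mu_{f,C}$ is a measure, the push-forward of $B$ to $V_p/\Q_pu_j$ is zero. So the coefficients of $B$ sum to zero along every line $v+\Q u_j$.

Take $v=\sum a_iu_i\in W$. Adding an element of $\sum\Z[1/p]u_i$ to $v$ does not change $h_{v,u_j}(f')$. In this way we first arrange that all $a_i\in\Z_{(p)}$. Adding integer multiples of the vectors $u_i/p\in L$, we then arrange that $v\in L_p$ and $0<a_i<1$ for all $i$.

Consider the contribution of the term $I$ to the line $v+\Q u_j$. It is zero if $j\notin I$, because of the factor $1-\delta_{u_j}$. It is also zero if some $i\neq j$ is missing from $I$, because the term is then supported where the $i$th coordinate is $0$ or $1$. Only $I=\{1,\ldots,m\}$ remains. Using $\Q/\Z=\Z_{(p)}/\Z\oplus\Z[1/p]/\Z$ and \eqref{E:line}, we obtain
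\[
	0=\sum_{a\in\Q/\Z}f(v+au_j)=h_{v,u_j}(f')\sum_{b\in\Z[1/p]/\Z}[L_p](v+bu_j).
\]
The last sum is positive since $v\in L_p$. Therefore $h_{v,u_j}(f')=0$.
\end{proof}

\section{The Shintani cocycle}
\subsection{Hill's construction}
Order the field $\F=\Q((\varepsilon_1))\cdots((\varepsilon_n))$ so that $\varepsilon_1$ is a positive infinitesimal, and each $\varepsilon_{i+1}$ is positive and smaller than all powers of $\varepsilon_i$. Put $b_i=w_1+\varepsilon_iw_2+\cdots+\varepsilon_i^{n-1}w_n$. For any $\alpha=(\alpha_1,\ldots,\alpha_n)\in\GL(V)^n$, the vectors $\alpha_ib_i$ form a basis of $V\otimes\F$. Define
\[
	P(\alpha)=V\cap\sum_i\F_{>0}\,\alpha_ib_i,\qquad
	\epsilon(\alpha)=\sign\det(\alpha_1b_1,\ldots,\alpha_nb_n),
\]
and put $\sigma(\alpha)=\epsilon(\alpha)[P(\alpha)]$.

\begin{thm}[Hill {\cite[Proposition 3 and Theorem 1]{Hi}}]
The map $\sigma$ is $\GL(V)$-equivariant and takes values in $\cK_V$. Every value of $\partial\sigma$ is constant on $V\setminus\{0\}$.
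\end{thm}

For $f\in\cS(V)$ put $\Phi(\alpha)(f)=\mu_{f,\sigma(\alpha)}$. By Hill's theorem and Lemma \ref{L:lines},
\begin{equation}\label{E:cocycle}
	\Phi(\gamma\alpha)(\gamma f)=\gamma\big(\Phi(\alpha)(f)\big),\qquad
	(\partial\Phi)(\alpha_0,\ldots,\alpha_n)(f)\in\Z f(0)\delta_0 .
\end{equation}

\subsection{Degenerate cones}\label{S:cones}
Fix $\alpha\in\GL(V)^n$. We number the vectors starting from the least deformed one, so we put
\[
	t_i=\varepsilon_{n+1-i},\qquad x_i=\alpha_{n+1-i}b_{n+1-i},\qquad v_i=\alpha_{n+1-i}w_1 .
\]
Thus $x_i=\sum_{e=0}^{n-1}t_i^ex_{i,e}$, where $x_{i,0},\ldots,x_{i,n-1}$ is a basis of $V$ and $x_{i,0}=v_i$.

Order $\Z^n$ lexicographically, reading from the first coordinate. For $0\neq z\in\F$, let $\nu(z)\in\Z^n$ be the least exponent of a monomial $t_1^{e_1}\cdots t_n^{e_n}$ occurring in $z$. This is a valuation, and the sign of $z$ is the sign of the coefficient of that monomial. Write $z\ll z'$ if $\nu(z)>\nu(z')$. In that case $z'+az$ has the same sign as $z'$ for every $a\in\Q$.

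Let $D=\det(x_1,\ldots,x_n)$, and let $D_k(w)$ be the same determinant with $x_k$ replaced by $w$. The coordinates of $w$ in the basis $x_1,\ldots,x_n$ are $\lambda_k(w)=D_k(w)/D$, and
\[
	P(\alpha)=\{w\in V:\lambda_k(w)>0\text{ for all }k\}.
\]
Finally, let $r\geq1$ be the largest integer such that $v_1,\ldots,v_r$ are linearly independent. For $0\leq m\leq r$, let $W_m$ be the span of $v_1,\ldots,v_m$.

\begin{lem}\label{L:greedy}
Let $0\neq w\in V$. The polynomials $D$ and $D_k(w)$ are nonzero.
\begin{enumerate}
\item[(a)] The first $r$ coordinates of $\nu(D)$ are zero. If $r<n$, the next one is positive.
\item[(b)] If $w$ and the $v_i$ with $i\leq s$, $i\neq k$ are linearly independent, then the first $s$ coordinates of $\nu(D_k(w))$ are zero.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $t^e$ in $D$ is $\det(x_{1,e_1},\ldots,x_{n,e_n})$. For $i=1,\ldots,n$ in turn, let $d_i$ be least such that $x_{i,d_i}$ lies outside the span of the vectors already chosen. The coefficient of $t^d$ is then nonzero. Suppose $e<d$, and let $i$ be the first index at which they differ. Then $x_{i,e_i}$ lies in the span of the preceding columns, so the coefficient of $t^e$ is zero. Hence $\nu(D)=d$, which gives (a).

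For $D_k(w)$, use the same procedure, with $w$ chosen at the outset and the index $k$ skipped. The variable $t_k$ does not occur. This gives (b).
\end{proof}

The following estimates are the key to the degenerate case.

\begin{lem}\label{L:compare}
Let $j\leq r$ and $w\in V$.
\begin{enumerate}
\item[(a)] We have $\lambda_j(v_j)-1\ll1$, and $\lambda_k(v_j)\ll1$ for $k\neq j$.
\item[(b)] If $w\notin W_j$ and $k\neq j$, then $\lambda_k(v_j)\ll\lambda_k(w)$.
\item[(c)] Suppose $r<n$, and write $v_{r+1}=\sum_{i\leq r}c_iv_i$. If $c_j\neq0$ and $w\notin W_r$, then $1\ll\lambda_j(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $D_k(v_j-x_j)$ is divisible by $t_j$. Its valuation therefore exceeds every element of $\Z^n$ whose first $j$ coordinates are zero. By Lemma \ref{L:greedy}(a), $\nu(D)$ is such an element. So $\lambda_k(v_j-x_j)\ll1$, which is (a). If $w\notin W_j$, then $\nu(D_k(w))$ is also such an element, by Lemma \ref{L:greedy}(b). Since $D_k(v_j-x_j)=D_k(v_j)$ for $k\neq j$, we get (b).

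In (c), the vectors $v_i$ with $i\leq r+1$ and $i\neq j$ form a basis of $W_r$. By Lemma \ref{L:greedy}(b), the first $r+1$ coordinates of $\nu(D_j(w))$ are zero. Hence $\nu(D_j(w))<\nu(D)$ by Lemma \ref{L:greedy}(a).
\end{proof}

For $m\leq r$ put $s_{km}=\sign\lambda_k(v_m)\in\{\pm1\}$. The proof of Lemma \ref{L:greedy} expresses $s_{km}$ as the product of the signs of two rational determinants. Define
\begin{align*}
	J(\alpha)&=\{m: 1\leq m\leq r,\ s_{km}=1\text{ for all }m<k\leq n\},\\
	C_m&=\Big\{\sum_{j\leq m}a_jv_j:\ a_j\in\Q_{\geq0},\ a_m>0,\text{ and }a_j>0\text{ whenever }s_{jm}=-1\Big\}.
\end{align*}

\begin{thm}\label{T:cones}
For every $\alpha\in\GL(V)^n$, the set $P(\alpha)\cap W_r$ is the disjoint union of the cones $C_m$ with $m\in J(\alpha)$. If $r<n$, the rest of $P(\alpha)$ is invariant under translation by $\Q v_{r+1}$. Consequently, for all $f\in\cS(V)$,
\begin{equation}\label{E:formula}
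	\Phi(\alpha)(f)=\epsilon(\alpha)\sum_{m\in J(\alpha)}\mu_{f,C_m}.
\end{equation}
\end{thm}
\begin{proof}
Clearly $0\notin P(\alpha)$. A nonzero $w\in W_r$ can be written as $\sum_{j\leq m}a_jv_j$ with $m\leq r$ and $a_m\neq0$. Put $a_k=0$ for $k>m$. If $a_k\neq0$, then $\lambda_k(w)$ has the sign of $a_k$, by Lemma \ref{L:compare}(a). If $a_k=0$, then
\[
	\lambda_k(w)=a_m\lambda_k(v_m)+\sum_{j<m,\ j\neq k}a_j\lambda_k(v_j).
\]
As $v_m\notin W_j$ for $j<m$, Lemma \ref{L:compare}(b) shows that the first term dominates. So $\lambda_k(w)$ has the sign of $a_ms_{km}$. It follows that $w\in P(\alpha)$ if and only if $m\in J(\alpha)$ and $w\in C_m$.

Now suppose $r<n$. Let $w\notin W_r$, and let $j$ be any index with $c_j\neq0$. Then $\lambda_k(v_j)\ll\lambda_k(w)$ for \emph{every} $k$. For $k\neq j$ this is part (b) of Lemma \ref{L:compare}, and for $k=j$ it follows from parts (a) and (c). So adding a multiple of $v_j$ to $w$ changes none of the signs of the $\lambda_k(w)$. Thus $P(\alpha)\setminus W_r$ is invariant under $\Q v_j$ for each such $j$, and hence under $\Q v_{r+1}$. Formula \eqref{E:formula} now follows from Lemma \ref{L:lines}.
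\end{proof}

\begin{rem}
Take $n=2$, $\alpha_1=1$ and $\alpha_2=\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$. Then $r=1$, $v_1=aw_1$ and $s_{21}=-\sign c$. So the ray through $aw_1$ belongs to $P(\alpha)$ exactly when $c<0$, in agreement with \cite[Proposition 4]{Hi}.
\end{rem}

\subsection{The measure-valued cocycle}
We can now decide, with no assumption on $\alpha$ or $f'$, whether a value of $\Phi$ is a measure. We keep the notation of \S\ref{S:cones}.

\begin{thm}\label{T:tuple}
Let $\alpha\in\GL(V)^n$ and $f'\in\cS(V^{(p)})$. Let $m$ be the largest element of $J(\alpha)\cup\{0\}$. Then $\Phi(\alpha)(f'\otimes[L_p])$ is a measure if and only if $f'$ satisfies the vanishing hypothesis for each of $v_1,\ldots,v_m$ on $W_m$. In that case, for every $f_p\in\cS(V_p)$, the value $\Phi(\alpha)(f'\otimes f_p)$ is an integral measure supported in the support of $f_p$.

In particular, these conclusions hold whenever $f'$ satisfies the vanishing hypothesis for each of $\alpha_1w_1,\ldots,\alpha_nw_1$.
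\end{thm}
\begin{proof}
If $m=0$, the condition is empty and $\Phi(\alpha)=0$. Otherwise $\bigcup_{i\in J(\alpha)}C_i$ is a union of faces of $C^o(v_1,\ldots,v_m)$ which includes that cone. Apply \eqref{E:formula} and Proposition \ref{P:criterion}.
\end{proof}

\begin{defn}
Let $f'\in\cS(V^{(p)})$ be nonzero and $\Z$-valued, and let $\Gamma\subset\GL(V)$ be the stabilizer of $f'\otimes[L_p]$. Steele's \emph{$p$-adic Shintani cocycle} is
\[
	\Phi_{f'}:\Gamma^n\longrightarrow\tM(L_p)/\Z\delta_0,\qquad \Phi_{f'}(\alpha)=\Phi(\alpha)(f'\otimes[L_p]).
\]
\end{defn}

It is a cocycle by \eqref{E:cocycle}. The group $\Gamma$ preserves $f'$ and $L_p$ separately. It is arithmetic, since it preserves the lattice generated by the support of $f'\otimes[L_p]$ in $V$ and contains a principal congruence subgroup. Our first main theorem is Steele's conjecture and its converse.

\begin{thm}\label{T:main}
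The following are equivalent.
\begin{enumerate}
\item[(a)] $f'$ satisfies the vanishing hypothesis for $w_1$.
\item[(b)] $\Phi_{f'}(\alpha)\in\cM^\circ(L_p)/\Z\delta_0$ for all $\alpha\in\Gamma^n$, degenerate or not.
\item[(c)] $\Phi_{f'}(\alpha)\in\cM(L_p)/\Z\delta_0$ for at least one non-degenerate $\alpha\in\Gamma^n$.
\end{enumerate}
\end{thm}
\begin{proof}
For $\gamma\in\Gamma$ we have $h_{\gamma v,\gamma w_1}(f')=h_{v,w_1}(f')$. So the vanishing hypotheses for $w_1$ and for $\gamma w_1$ are equivalent, and (a) implies (b) by Theorem \ref{T:tuple}.

For sufficiently divisible $N$ and $i\geq2$, the group $\Gamma$ contains the elementary matrix sending $w_1$ to $w_1+Nw_i$. So non-degenerate tuples exist, and (b) implies (c).

For a non-degenerate tuple we have $r=n$ and $n\in J(\alpha)$. So (c) implies (a), again by Theorem \ref{T:tuple}.
\end{proof}

\section{Removing the vanishing hypothesis}
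Theorem \ref{T:main} shows that the vanishing hypothesis cannot be weakened for the cocycle itself. For its cohomology class, much less is needed. This is our second main theorem.

\begin{thm}\label{T:class}
Let $f'\in\cS(V^{(p)})$ be nonzero and $\Z$-valued, and let $\Delta\subset\Gamma$ have finite index. The map
\[
	H^{n-1}\big(\Delta,\cM(L_p)/\Z\delta_0\big)\longrightarrow H^{n-1}\big(\Delta,\tM(L_p)/\Z\delta_0\big)
\]
is injective. The class of $\Phi_{f'}$ lies in its image if and only if $h(f')=0$. In that case the class is represented by a cocycle with values in $\cM^\circ(L_p)/\Z\delta_0$.
\end{thm}

The proof is given at the end of \S\ref{S:obstruction}, after three propositions.

\subsection{Cancelling the poles}
Let $\cS^0\subset\cS(V^{(p)})$ be the kernel of $h$. We will cut a function in $\cS^0$ into pieces, each satisfying the vanishing hypothesis in some direction, and move the edges of the cone to suit each piece.

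For $0\neq u\in V$, define an operator on $\cS(V^{(p)})$ by
\[
	(E_uf')(v)=\int_{\Zh}f'(v+xu)\,dx=\frac1N\sum_{a=0}^{N-1}f'(v+au),
\]
where $N$ is a sufficiently divisible integer prime to $p$. These operators commute. Being averages of rational translates, they preserve $\cS^0$, and they preserve the vanishing hypothesis for any vector. Moreover $(1-E_u)f'$ always satisfies the vanishing hypothesis for $u$.

Enumerate the countable group $\GL(V)$ as $g_1,g_2,\ldots$. For $\gamma\in\GL(V)$ and $k\geq1$, put
\[
	\Pi_k^\gamma=(1-E_{\gamma g_kw_1})\prod_{l<k}E_{\gamma g_lw_1}.
\]

\begin{lem}\label{L:partition}
If $f'\in\cS^0$, then $\Pi_k^\gamma f'=0$ for large $k$, and $\sum_k\Pi_k^\gamma f'=f'$.
\end{lem}
\begin{proof}
The operator $\prod_{l\leq k}E_{\gamma g_lw_1}$ averages over the compact group $\sum_{l\leq k}\Zh\gamma g_lw_1$. The vectors $\gamma g_lw_1$ exhaust $V\setminus\{0\}$. So for large $k$ this group is open and contains the support of $f'$. The average is then zero because $h(f')=0$. This proves the first claim, and the second follows by telescoping.
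\end{proof}

\begin{prop}\label{P:existence}
There is a cochain
\[
	\Psi\in C^{n-2}\Big(\GL(V),\operatorname{Hom}\big(\cS^0\otimes\cS(V_p),\tM_c\big)\Big)
\]
such that, for all $\alpha\in\GL(V)^n$, $f'\in\cS^0$ and $f_p\in\cS(V_p)$, the value $(\Phi-\partial\Psi)(\alpha)(f'\otimes f_p)$ is an integral measure supported in the support of $f_p$. The values of $\Psi$ on $f'\otimes[L_p]$ lie in $\tM(L_p)$.
\end{prop}
\begin{proof}
Let $f=f'\otimes f_p$. Given a tuple $(\alpha_1,\ldots,\alpha_s)$ and $\bk=(k_1,\ldots,k_s)\in\Z_{\geq1}^s$, put
\[
	\beta_i=\alpha_ig_{k_i},\qquad f_\bk=\big(\Pi^{\alpha_1}_{k_1}\cdots\Pi^{\alpha_s}_{k_s}f'\big)\otimes f_p .
\]
The operators commute, so Lemma \ref{L:partition} shows that almost all $f_\bk$ vanish and that their sum is $f$. The part of $f_\bk$ away from $p$ satisfies the vanishing hypothesis for each of $\beta_1w_1,\ldots,\beta_sw_1$. Consider the prism
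\[
	R(\alpha;\beta)=\sum_{i=1}^s(-1)^{i-1}(\beta_1,\ldots,\beta_i,\alpha_i,\ldots,\alpha_s)\in\Z[\GL(V)^{s+1}].
\]
Extend $\Phi$ linearly to chains. Taking $s=n-1$, define
\begin{equation}\label{E:Psi}
	\Psi(\alpha_1,\ldots,\alpha_{n-1})(f)=\sum_{\bk}\Phi\big(R(\alpha;\beta)\big)(f_\bk).
\end{equation}
This is equivariant, by \eqref{E:cocycle} and the identity $\Pi_k^{\gamma\alpha_i}\gamma=\gamma\Pi_k^{\alpha_i}$. It lies in $\tM(L_p)$ if $f_p=[L_p]$.

Now take $s=n$, and let a superscript $(j)$ denote omission of the $j$th entry. The standard prism identity says that
\[
	(\alpha)-(\beta)-\sum_{j=1}^n(-1)^{j-1}R(\alpha^{(j)};\beta^{(j)})
\]
is the boundary of $R(\alpha;\beta)$. Apply $\Phi(\,\cdot\,)(f_\bk)$ and sum over $\bk$. By \eqref{E:cocycle}, the result lies in $\Z_{(p)}f_p(0)\delta_0$. The chain $R(\alpha^{(j)};\beta^{(j)})$ does not depend on $k_j$, so in that term summation over $k_j$ just removes the operator $\Pi^{\alpha_j}_{k_j}$. Hence
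\[
	(\Phi-\partial\Psi)(\alpha)(f)\equiv\sum_\bk\Phi(\beta_1,\ldots,\beta_n)(f_\bk)\pmod{\Z_{(p)}f_p(0)\delta_0}.
\]
The tuples $\beta$ may be degenerate even when $\alpha$ is not. But Theorem \ref{T:tuple} applies to all of them, and shows that each term on the right is an integral measure with the required support. The same is true of $f_p(0)\delta_0$.
\end{proof}

\subsection{A vanishing lemma}
Both uniqueness and the necessity of $h(f')=0$ rest on the following lemma. Let $\Delta\subset\GL(V)$ be a subgroup. We say that a $\Q[\Delta]$-module $X$ is \emph{graded by subspaces} if $X=\bigoplus_WX_W$, where $W$ runs over the nonzero proper $\Q_p$-subspaces of $V_p$, and $\gamma X_W=X_{\gamma W}$ for $\gamma\in\Delta$.

\begin{lem}\label{L:vanishing}
If $\Delta\subset\GL(V)$ is arithmetic and $X$ is graded by subspaces, then $H^i(\Delta,X)=0$ for $i\leq n-2$.
\end{lem}

Before the proof we recall three facts. Let $\St(V)$ be the Steinberg module, that is, the top reduced rational homology of the Tits building of $V$, with $\St(V)=\Q$ in dimension one. It is a submodule of $\Q[\mathrm{Fl}]$, where $\mathrm{Fl}$ is the set of complete flags in $V$. We write $\cd$ for cohomological dimension.
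\begin{enumerate}
\item[(1)] For a torsion-free arithmetic subgroup $\Delta\subset\SL(V)$ and any $\Q[\Delta]$-module $X$, we have $H^i(\Delta,X)\cong H_{\binom n2-i}(\Delta,\St(V)\otimes X)$ \cite[\S11.4]{BS}.
\item[(2)] Let $K$ be a number field with $r_1$ real and $r_2$ complex places. A torsion-free subgroup of an arithmetic subgroup of $\GL_m(K)$ has $\cd\leq r_1\binom{m+1}2+r_2m^2-m$. For $\GL_k(\Q)\times\GL_{n-k}(\Q)$ the corresponding bound is $\binom k2+\binom{n-k}2$ \cite[\S11.4]{BS}.
\item[(3)] If $U\subset V$ is a nonzero proper subspace, then $\St(V)\cong\bigoplus_{U'}\St(U)\otimes\St(U')$ as a module for the stabilizer of $U$, where $U'$ runs over the complements of $U$ \cite[Proposition 1.1]{Re}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{L:vanishing}]
By the Hochschild--Serre spectral sequence we may replace $\Delta$ by a normal subgroup of finite index. So assume that $\Delta$ preserves a lattice and acts trivially on it modulo $3$. Then $\Delta$ is torsion-free and lies in $\SL(V)$. An element fixing a complete flag in $V$ is unipotent, since its eigenvalues are $\pm1$ and are congruent to $1$ modulo $3$.

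Put $c=\binom{n-1}2=\binom n2-(n-1)$. Fix $W$, and let $\Delta_W$ be its stabilizer. By (1) and Shapiro's lemma, it suffices to prove
\begin{equation}\label{E:homology}
	H_j(\Delta_W,\St(V)\otimes X_W)=0\qquad\text{for }j>c.
\end{equation}

Suppose first that $\Delta_W$ preserves a subspace $U\subset V$ of dimension $k$, with $0<k<n$. By (3) and Shapiro's lemma, the group in \eqref{E:homology} is a direct sum of $j$th homology groups of the groups $\Delta_W\cap(\GL(U)\times\GL(U'))$. By (2), these have $\cd\leq\binom n2-k(n-k)\leq c$. This proves \eqref{E:homology}.

Otherwise $V$ is an irreducible $\Delta_W$-module. Since $V_p$ is reducible, the density theorem shows that the division algebra $\End_{\Delta_W}(V)$ is larger than $\Q$. It therefore contains a number field $K$ of degree $n/m$, with $m\leq n/2$. The group $\Delta_W$ lies in $\GL_m(K)$ and preserves an $\mathcal O_K$-lattice. By (2),
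\[
	\cd\Delta_W\leq\frac{n(m+1)}2-m\leq\frac{n^2}4 .
\]
We have $c+1-n^2/4=(n-2)(n-4)/4\geq-1/4$. As $\cd\Delta_W$ is an integer, it is at most $c+1$. So for $j>c$ the functor $H_{j+1}(\Delta_W,-)$ vanishes, and the group in \eqref{E:homology} injects into $H_j(\Delta_W,\Q[\mathrm{Fl}]\otimes X_W)$.

The latter is a direct sum of $j$th homology groups of stabilizers of flags. Each stabilizer consists of unipotent elements of $\GL_m(K)$, so by Kolchin's theorem it is conjugate to a group of unitriangular matrices over $K$. It is thus a discrete subgroup of a contractible Lie group of dimension
\[
	\frac nm\binom m2=\frac{n(m-1)}2\leq\frac{n(n-2)}4\leq c .
\]
Its homology vanishes in degrees $j>c$, which proves \eqref{E:homology}.
\end{proof}

\subsection{Uniqueness}
\begin{prop}\label{P:unique}
If $\Delta\subset\GL(V)$ is arithmetic and preserves $L_p$, then
\[
	H^i\big(\Delta,\tM(L_p)/\cM(L_p)\big)=0\qquad\text{for }i\leq n-2.
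\]
\end{prop}
\begin{proof}
As before we may assume $\Delta\subset\SL(V)$, so that $\Delta$ acts on $\cM=\cM(L_p)$ by ring automorphisms. Since $\cM$ is regular, its Cousin complex is a resolution \cite{Sh}:
\[
	0\to\cM\to Y^0\to Y^1\to\cdots,\qquad Y^k=\bigoplus_{\operatorname{ht}\mathfrak p=k}Y(\mathfrak p).
\]
The complex is canonical, so $\Delta$ acts on it and permutes the summands as it permutes the primes. Each $Y(\mathfrak p)$ is an $\cM_{\mathfrak p}$-module in which every element is killed by a power of $\mathfrak p$.

Inverting $S$ therefore kills $Y(\mathfrak p)$ if $\mathfrak p$ meets $S$, and leaves it unchanged otherwise. So $Y^\bullet\to S^{-1}Y^\bullet$ is surjective, and its kernel $I^\bullet$ is the sum of the $Y(\mathfrak p)$ with $\mathfrak p\cap S\neq\emptyset$. We have $I^0=0$, and the long exact sequence gives a resolution
\[
	0\to\tM(L_p)/\cM(L_p)\to I^1\to I^2\to\cdots .
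\]

For a prime $\mathfrak p$, the set $\{v\in L_p:1-\delta_v\in\mathfrak p\}$ is a $\Z_p$-module. Let $W(\mathfrak p)\subset V_p$ be its span. This is nonzero if $\mathfrak p$ meets $S$. If $W(\mathfrak p)=V_p$, then for some $a$ the prime $\mathfrak p$ contains the regular sequence $(1+T_i)^{p^a}-1$, $1\leq i\leq n$, so it has height at least $n$. Grouping the primes according to $W(\mathfrak p)$, we see that $I^k$ is graded by subspaces for $1\leq k\leq n-1$.

By Lemma \ref{L:vanishing}, all terms of total degree at most $n-2$ vanish in the spectral sequence $H^j(\Delta,I^k)\Rightarrow H^{j+k-1}(\Delta,\tM(L_p)/\cM(L_p))$.
\end{proof}

\subsection{The obstruction}\label{S:obstruction}
Regard the elements of $V_p$ as linear functions on the dual space. Let $\Omega^\bullet$ be the de Rham complex over $\Q_p$ of the ring $\Sym(V_p)[v^{-1}:0\neq v\in V_p]$. Let $A^\bullet\subset\Omega^\bullet$ be the $\Q_p$-algebra generated by the forms $\dlog v=dv/v$. We use the decompositions
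\begin{equation}\label{E:Brieskorn}
	\Omega^n=A^n\oplus d\Omega^{n-1},\qquad A^k=\bigoplus_{\dim W=k}A_W ,
\end{equation}
where $A_W$ is spanned by the forms $\dlog u_1\wedge\cdots\wedge\dlog u_k$ with $u_1,\ldots,u_k$ a basis of $W\subset V_p$. For a finite arrangement of complex hyperplanes these are Lemmes 5 and 3 of Brieskorn \cite{Br}, combined with Grothendieck's algebraic de Rham theorem \cite{Gr}. Our case follows by extending scalars along a field embedding $\Q_p\hookrightarrow\mathbb C$ and taking the direct limit over finite arrangements.

\begin{prop}\label{P:obstruction}
If $h(f')\neq0$ and $\Delta\subset\Gamma$ has finite index, then $\Phi_{f'}$ has nonzero class in $H^{n-1}(\Delta,\tM(L_p)/\cM(L_p))$.
\end{prop}
\begin{proof}
We may assume $\Delta\subset\SL(V)$. We first extract the leading polar term of $\Phi_{f'}$. The Laplace transform $\mu\mapsto\sum_k\int v^k/k!\,d\mu(v)$ is an equivariant ring homomorphism $\cM(L_p)\to\prod_k\Sym^kV_p$. It sends $1-\delta_v$ to $1-e^v$, which is $-v$ times a series with constant term $1$. So it extends to pseudo-measures, whose transforms are power series divided by products of linear forms.

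Take the homogeneous component of degree $-n$ of the transform. Multiply it by $(-1)^nd\ell_1\wedge\cdots\wedge d\ell_n$, where $\ell_1,\ldots,\ell_n$ is a basis of $L$ with positive determinant, and project to $A^n$ using \eqref{E:Brieskorn}. This defines a $\Delta$-equivariant map
\[
	\rho:\tM(L_p)/\cM(L_p)\longrightarrow A^n .
\]
For $1\leq k\leq n$, define $\omega_k\in C^{k-1}(\Delta,A^k)$ by
\[
	\omega_k(\alpha_1,\ldots,\alpha_k)=\dlog(\alpha_1w_1)\wedge\cdots\wedge\dlog(\alpha_kw_1).
\]
We claim that
\begin{equation}\label{E:polar}
	\rho\circ\Phi_{f'}=h(f')\,\omega_n .
\end{equation}
By \eqref{E:cone}, $\rho$ kills the pseudo-measure of any cone of dimension less than $n$. By Theorem \ref{T:cones}, both sides of \eqref{E:polar} therefore vanish on degenerate tuples. For a non-degenerate tuple only $C^o(u_1,\ldots,u_n)$ contributes, where $u_i\in L$ is a period of $f=f'\otimes[L_p]$ and a positive multiple of $\alpha_iw_1$. Here $\epsilon(\alpha)=\sign\det(u_1,\ldots,u_n)$ and $\sum_{v\in\cP}f(v)=h(f')[L:\sum\Z u_i]$. So the left side is $h(f')\,du_1\wedge\cdots\wedge du_n/(u_1\cdots u_n)$, as claimed.

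It remains to show that $\omega_n$ is not a coboundary on $\Delta$. (For the non-triviality of this cocycle on the full linear group, see \cite{Sc} and \cite{BCG}.) Let $\iota:A^k\to A^{k-1}$ be contraction with the Euler vector field. It is equivariant, $\iota^2=0$ and $\iota(\dlog v)=1$. Hence
\[
	\iota\omega_1=1,\qquad\iota\omega_{k+1}=\partial\omega_k\quad(1\leq k<n).
\]
Suppose $\omega_n=\partial\psi_n$, and put $\psi_{n+1}=0$. We construct $\psi_k\in C^{k-2}(\Delta,A^k)$ with
\[
	\omega_k=\iota\psi_{k+1}+\partial\psi_k
\]
by descending induction on $k$, where $C^{-1}=0$. Suppose this has been done for $k+1$, with $1\leq k\leq n-1$. Then
\[
	\partial(\omega_k-\iota\psi_{k+1})=\iota(\omega_{k+1}-\partial\psi_{k+1})=\iota^2\psi_{k+2}=0 .
\]
By \eqref{E:Brieskorn}, $A^k$ is graded by subspaces. So $H^{k-1}(\Delta,A^k)=0$ by Lemma \ref{L:vanishing}, and $\psi_k$ exists. For $k=1$ we obtain $\omega_1=\iota\psi_2$. Applying $\iota$ gives $1=0$, a contradiction.
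\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
Use the long exact cohomology sequence of
\[
	0\to\cM(L_p)/\Z\delta_0\to\tM(L_p)/\Z\delta_0\to\tM(L_p)/\cM(L_p)\to0 .
\]
Injectivity follows from Proposition \ref{P:unique}. If $h(f')\neq0$, Proposition \ref{P:obstruction} shows that the class of $\Phi_{f'}$ is not in the image. If $h(f')=0$, evaluate the cochain of Proposition \ref{P:existence} at the $\Gamma$-invariant function $f'\otimes[L_p]$. This gives $\Psi_{f'}\in C^{n-2}(\Gamma,\tM(L_p))$, and the cocycle $\Phi_{f'}-\partial\Psi_{f'}$ takes values in $\cM^\circ(L_p)/\Z\delta_0$.
\end{proof}

\section{An example on $\GL_n(\Z)$}
Take $L=\Z^n$, a prime $\ell\neq p$, and
\[
	f'=[L^{(p)}]-\ell^n[\ell L^{(p)}].
\]
Then $\Gamma=\GL_n(\Z)$ and $h(f')=0$. If $u\in L$ is primitive and $v\in L$ lies outside $\Z u+\ell L$, then $h_{v,u}(f')=1$. So the vanishing hypothesis fails in every direction. By Theorem \ref{T:main}, no non-degenerate value of $\Phi_{f'}$ is a measure, whichever basis is used in Hill's construction. Nevertheless, by Theorem \ref{T:class}, the class of $\Phi_{f'}$ comes from a unique class in
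\[
	H^{n-1}\big(\GL_n(\Z),\cM(\Z_p^n)/\Z\delta_0\big),
\]
and \eqref{E:Psi} gives an integral cocycle representing it.

This cocycle extends to a larger group. For $\alpha\in\GL(V)^n$ and a compact open $U\subset V_p$, the measure $(\Phi-\partial\Psi)(\alpha)(f'\otimes[U])$ is integral, is supported on $U$, and is additive in $U$. These measures therefore glue to a $\Z_p$-valued measure on $V_p$. We obtain a cocycle, modulo $\Z\delta_0$, on the stabilizer of $f'$ alone, which here is $\GL_n(\Z[1/p])$. The same argument applies to any $\Z$-valued $f'$ with $h(f')=0$.

\end{document}
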